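# Miyaoka-Yau inequalities in every codimension for hyperplane arrangements in $\mathbb{CP}^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Miyaoka-Yau inequality of de Borbon and Panov constrains the codimension 2 intersections of a weighted hyperplane arrangement in $\mathbb{CP}^n$. We show that it belongs to a sequence of sharp inequalities, one for each codimension $2\le k\le n$. The inequalities depend only on the intersection poset, and in their general form they hold for all non-negative weights. For stable weights, equality in any one codimension forces equality in all of them, and this happens precisely for Dunkl arrangements.

## 1 Introduction

Let $\mathcal H$ be an essential arrangement of hyperplanes in $\mathbb{CP}^n$, with $n\geq2$, and let $\mathbf a=(a_H)\in\mathbb R_{\ge0}^{\mathcal H}$ be a vector of weights. Write $\mathcal L_k$ for the set of intersections of codimension $k$, so that $\mathcal L_0=\{\mathbb{CP}^n\}$ and $\mathcal L_{n+1}=\{\emptyset\}$. For an intersection $L$, let $\mathcal H_L$ be the set of hyperplanes containing it, and put
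$$s_L=\sum_{H\in\mathcal H_L}a_H,\qquad s=\sum_{H\in\mathcal H}a_H .$$

**The polynomials $P_k$.** Let $V=(\mathbb C^{n+1})^*$. Choose an equation $f_H\in V$ for each hyperplane, and let $V_L$ be the span of the $f_H$ with $H\in\mathcal H_L$. The *irreducible components* $L_1,\dots,L_m$ of $L$ are given by the finest partition $\mathcal H_L=\bigsqcup_i\mathcal H_{L_i}$ for which $V_L=\bigoplus_iV_{L_i}$. We define
$$p_L=\prod_{i=1}^m\Big(\frac{s_{L_i}}{\operatorname{codim}L_i}\Big)^{\operatorname{codim}L_i},\qquad P_k(\mathbf a)=\sum_{L\in\mathcal L_k}p_L .$$
Thus $P_k$ is a homogeneous polynomial of degree $k$ in the weights, determined by the intersection poset.

**Stability.** The vector $\mathbf a$ is *semistable* if
$$s_L\le \frac{\operatorname{codim}L}{n+1}\cdot s$$
for every non-empty proper intersection $L$. It is *stable* if all these inequalities are strict and all weights are positive.

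**Miyaoka-Yau inequalities.** Our result, in its polynomial form, is the following.

**Theorem 1.1.** *If $\mathbf a$ is semistable, then for every $2\le k\le n$,*
$$P_k(\mathbf a)\ \ge\ \binom{n+1}{k}\Big(\frac{s}{n+1}\Big)^k. \tag{1.1}$$

*Remark.* The quadratic form of [dBP24] is $Q=2ns^2-4(n+1)P_2$; see Section 7.1 there. So the case $k=2$ of (1.1) is the main theorem $Q\le 0$ of that paper. The cases $3\le k\le n$ are the new ones. Example 5.3 gives a matroid that satisfies the inequality for $k=2$ and violates it for $k=3$.

**Limits of the result.** The main problem left open in [dBP24] is to classify the arrangements on which $Q$ vanishes at a stable weight. We do not solve it. Our contribution is more modest: we extend the inequality and its equality case to all codimensions, by developing the method of [dBP26].

### 1.1 Main result: arbitrary weights

Let $L\in\mathcal L_k$. Let $\varphi_L$ be the least concave function on $[0,k]$ such that
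$$\varphi_L(\operatorname{codim}M)\ge s_M\quad\text{for all intersections } M\supset L .$$
This is the Harder-Narasimhan polygon of the weighted arrangement $\mathcal H_L$. It satisfies $\varphi_L(0)=0$ and $\varphi_L(k)=s_L$. The *slopes* and the *capacity* of $L$ are
$$\lambda_i(L)=\varphi_L(i)-\varphi_L(i-1)\quad(1\le i\le k),\qquad c_L=\prod_{i=1}^k\lambda_i(L).$$
The slopes of the whole arrangement are $\lambda_i=\lambda_i(\emptyset)$. They all equal $s/(n+1)$ exactly when $\mathbf a$ is semistable. Let $e_k$ denote the $k$-th elementary symmetric polynomial.

**Theorem 1.2.** *For every $\mathbf a\in\mathbb R^{\mathcal H}_{\ge0}$ and every $2\le k\le n$,*
$$P_k(\mathbf a)\ \ge\ \sum_{L\in\mathcal L_k}c_L\ \ge\ e_k(\lambda_1,\dots,\lambda_{n+1}). \tag{1.2}$$

Theorem 1.1 is the semistable case of Theorem 1.2.

Given a Hermitian inner product on $V$, let $\pi_H$ be the orthogonal projection onto $\mathbb Cf_H$, and set
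$$A_L=\sum_{H\in\mathcal H_L}a_H\pi_H,\qquad A=\sum_{H\in\mathcal H}a_H\pi_H .$$
Following [CHL05], we say that $(\mathcal H,\mathbf a)$ is *Dunkl* if, for some inner product, $[A_L,\pi_H]=0$ for all $L\in\mathcal L_2$ and $H\in\mathcal H_L$. This is the flatness condition for the logarithmic connection with residues $a_H\pi_H$.

**Theorem 1.3.** *Let $\mathbf a$ be stable and fix $2\le k\le n$. The following are equivalent:*

1. *equality holds in (1.1);*
2. *equality holds in the second inequality of (1.2);*
3. *$(\mathcal H,\mathbf a)$ is Dunkl;*
4. *$Q(\mathbf a)=0$.*

In particular, taking $k=n$, the Dunkl property is detected by a single sum over the intersection points of the arrangement.

### 1.2 Sketch proof of Theorem 1.2

**A decomposition.** For any inner product on $V$, the Cauchy-Binet formula gives
$$\operatorname{tr}\Lambda^kA=\sum_{L\in\mathcal L_k}\det\big(A_L|_{V_L}\big).$$

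**The local estimate.** The eigenvalues of $A_L|_{V_L}$ majorize the slopes of $L$. Hence each determinant on the right is at most $c_L$, whatever the inner product.

**The global choice.** There are inner products for which the eigenvalues of $A$ are arbitrarily close to $\lambda_1,\dots,\lambda_{n+1}$. Along these, the left side tends to $e_k(\lambda_1,\dots,\lambda_{n+1})$.

### 1.3 Context

For line arrangements, inequalities of this type go back to Hirzebruch [Hir83], Langer [Lan03] and Panov [Pan09]. The case $k=2$ in all dimensions was proved in [dBP24] with parabolic bundles. De Borbon and Panov then gave an elementary proof in [dBP26], which also relates the equality case to flat logarithmic connections. The equivalence of (3) and (4) in Theorem 1.3 is theirs, as is the idea of approaching $Q$ through an inner product for which $A$ is scalar. The existence of such inner products is a case of the Kempf-Ness theorem; see also Barthe [Bar98]. A related scaling method underlies the rank bounds of Dvir, Saraf and Wigderson [DSW14]. What we add is the use of exterior powers, together with the comparison between eigenvalues and slopes.

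For real arrangements there has been progress on the classification problem: see [dBPV26], the finiteness theorem [dBV26], and the explicit bound [Pan26]. Inequalities of Miyaoka-Yau type for Chern numbers of matroids appear in [CL26]. Those concern different invariants and hold without a representability assumption.

### 1.4 Outline

Section 2 compares eigenvalues with slopes. In Section 3, we construct the inner products and prove Theorem 1.2. In Section 4, we prove Theorem 1.3. Section 5 contains examples.

## 2 Eigenvalues and slopes

In Section 2.1, we record an elementary inequality. In Section 2.2, we apply it to the operators $A_L$. All weights in this section are positive. Then $s_M<s_L$ whenever $M\supsetneq L$, so all slopes are positive.

### 2.1 Majorization

Let $x,y\in\mathbb R^k$ be non-increasing sequences. We say that $x$ *majorizes* $y$ if
$$x_1+\dots+x_j\ge y_1+\dots+y_j$$
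for all $j$, with equality for $j=k$.

**Lemma 2.1.** *Suppose that $x$ majorizes $y$, with $x_k\ge0$ and $y_k>0$. Then $\prod x_i\le\prod y_i$, and equality holds only if $x=y$.*

*Proof.* Put $D_j=\sum_{i\le j}(x_i-y_i)$, so that $D_j\ge0$ and $D_k=0$. Summation by parts gives
$$\sum_{i=1}^k\frac{x_i-y_i}{y_i}=\sum_{j=1}^{k-1}D_j\Big(\frac1{y_j}-\frac1{y_{j+1}}\Big)\le0 .$$
So the ratios $x_i/y_i$ have arithmetic mean at most $1$. By the inequality of arithmetic and geometric means, their product is at most $1$, with equality only if they all equal $1$. ∎

**Lemma 2.2.** *For every $L\in\mathcal L_k$ with $k\geq 1$, we have $c_L\le p_L$.*

*Proof.* Order the irreducible components of $L$ so that the numbers $b_i=s_{L_i}/\operatorname{codim}L_i$ are non-increasing. Let $y$ be the sequence in which $b_i$ is repeated $\operatorname{codim}L_i$ times. The polygon of partial sums of $y$ joins the points $(\operatorname{codim}M_j,s_{M_j})$, where $M_j=L_1\cap\dots\cap L_j$. These points lie on or below the graph of the concave function $\varphi_L$, so the whole polygon does too. Thus the slopes of $L$ majorize $y$, and Lemma 2.1 applies. ∎

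### 2.2 The local estimate

Fix any Hermitian inner product on $V$. The operator $A_L$ is positive definite on $V_L$ and zero on $V_L^\perp$. We write $d_L=\det(A_L|_{V_L})$.

**Definition 2.3.** An intersection $L$ is *split* if $f_H$ is an eigenvector of $A_L$ for every $H\in\mathcal H_L$. Since $A_L$ is self-adjoint, this means that $[A_L,\pi_H]=0$ for all such $H$.

**Proposition 2.4.** *Let $L\in\mathcal L_k$ with $k\geq 1$.*

1. *The eigenvalues of $A_L|_{V_L}$ majorize the slopes of $L$. In particular, $d_L\le c_L$.*
2. *If $d_L=c_L$, then $L$ is split.*
3. *If $L$ is split, then $d_L=c_L=p_L$.*

*Proof.* (1) Let $x_1\ge\dots\ge x_k$ be the eigenvalues. Let $M\supset L$ have codimension $j$, and let $\pi_M$ be the orthogonal projection onto $V_M$. By Ky Fan's maximum principle,
$$x_1+\dots+x_j\ \ge\ \operatorname{tr}(\pi_MA_L)=s_M+\sum_{H\in\mathcal H_L\setminus\mathcal H_M}a_H\operatorname{tr}(\pi_M\pi_H)\ \ge\ s_M. \tag{2.1}$$
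The polygon of partial sums of $x$ is concave. By (2.1) and the minimality of $\varphi_L$, it lies on or above $\varphi_L$. Both end at height $\operatorname{tr}A_L=s_L$. This proves the majorization, and Lemma 2.1 gives $d_L\le c_L$.

(2) If $d_L=c_L$, then Lemma 2.1 gives $x_i=\lambda_i(L)$ for all $i$. Let $j$ be an index with $x_j>x_{j+1}$. Then $\varphi_L$ has a corner at $j$, so $\varphi_L(j)=s_M$ for some $M\supset L$ of codimension $j$. Both inequalities in (2.1) are therefore equalities.

The first equality, together with $x_j>x_{j+1}$, shows that $V_M$ is the sum of the eigenspaces for $x_1,\dots,x_j$. The second shows that each $f_H$ with $H\in\mathcal H_L$ lies in $V_M$ or in $V_M^\perp$. This holds at every gap between eigenvalues, so each $f_H$ lies in a single eigenspace.

(3) Suppose that $L$ is split. The eigenspaces of $A_L|_{V_L}$ partition $\mathcal H_L$ into subsets with independent spans. Hence each eigenspace $W$, with eigenvalue $x$ say, is a direct sum $\bigoplus_{i\in I}V_{L_i}$ over some irreducible components. For $i\in I$,
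$$x\cdot\operatorname{codim}L_i=\operatorname{tr}(\pi_{L_i}A_L)\ge s_{L_i}.$$
When summed over $I$, both sides give $\operatorname{tr}(A_L|_W)$. So $x=s_{L_i}/\operatorname{codim}L_i$ for every $i\in I$. It follows that $d_L=p_L$. Since $d_L\le c_L\le p_L$, the three numbers agree. ∎

## 3 The inequality

In Section 3.1, we realize the slopes as limits of eigenvalues. In Section 3.2, we prove Theorem 1.2.

### 3.1 Choice of inner product

To pass to quotients, we allow proportional vectors. A *configuration* is a finite spanning family of non-zero vectors $f_i$ in a complex vector space $V$ of dimension $r$, with weights $a_i>0$. For a subspace $W\subset V$, put $s_W=\sum_{f_i\in W}a_i$, and let $s=s_V$.

The polygon $\varphi_V$ and its slopes are defined as before from the points $(\dim W,s_W)$. It makes no difference whether we use all subspaces or only those spanned by members of the family. The configuration is *stable* if $s_W/\dim W<s/r$ for all $0\neq W\subsetneq V$. The proof of Proposition 2.4 (1) applies unchanged: for any inner product, the eigenvalues of $A=\sum a_i\pi_i$ majorize the slopes.

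The next lemma is well known (see Section 1.3). We include a proof.

**Lemma 3.1.** *A stable configuration admits an inner product for which $A=(s/r)\operatorname{Id}$.*

*Proof.* This is clear for $r=1$, so let $r\ge2$. Fix a reference inner product in which, after rescaling, all $f_i$ are unit vectors. For a traceless self-adjoint operator $X$, set
$$\Psi(X)=\sum_ia_i\log\langle e^Xf_i,f_i\rangle .$$
The function $t\mapsto\Psi(tX)$ is convex and vanishes at $0$.

Let $X\ne0$ have eigenvalues $\xi_1<\dots<\xi_m$, and let $W_j$ be the sum of the first $j$ eigenspaces, with $W_0=0$. Then
$$\lim_{t\to\infty}\frac{\Psi(tX)}t=\sum_{j=1}^m\xi_j(s_{W_j}-s_{W_{j-1}})=\sum_{j=1}^{m-1}(\xi_{j+1}-\xi_j)\Big(\frac sr\dim W_j-s_{W_j}\Big).$$
The second equality uses $\operatorname{tr}X=0$. By stability, this limit is positive.

If the set $\{\Psi\le0\}$ were unbounded, convexity along rays and continuity would give a whole ray inside it. We have just excluded this. So that set is compact, and $\Psi$ attains a minimum.

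In other words, some inner product minimizes $\sum a_i\log|f_i|^2$ among those with a given determinant. The first variation at this inner product gives $\operatorname{tr}(YA)=0$ for every traceless self-adjoint $Y$. Hence $A$ is scalar, and its trace is $s$. ∎

**Proposition 3.2.** *Every configuration admits a sequence of inner products along which the eigenvalues of $A$ converge to the slopes.*

*Proof.* We use induction on $r$. Lemma 3.1 covers the stable case, which includes $r=1$.

Otherwise, the maximum $\mu$ of $s_U/\dim U$ over non-zero subspaces is attained at a proper subspace $W$. By maximality, $W$ is spanned by the $f_i$ it contains. These vectors form a configuration in $W$, all of whose slopes equal $\mu$. The images of the remaining vectors form a configuration in $V/W$. Its slopes are at most $\mu$, because
$$s_U-s_W\le\mu\,(\dim U-\dim W)\quad\text{for } U\supset W.$$
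Let $y$ be the non-increasing sequence formed by the slopes of $W$, followed by those of $V/W$.

Choose a splitting $V=W\oplus V/W$. Given inner products $g'$ on $W$ and $g''$ on $V/W$, let $A'$ and $A''$ be the operators of the two configurations. Equip $V$ with $g'\oplus t^2g''$. The map $(u,v)\mapsto(u,tv)$ is an isometry onto $g'\oplus g''$. It fixes each $f_i\in W$. If $f_i=(u,v)$ with $v\neq0$, the image of its line converges to $\mathbb C(0,v)$ as $t\to\infty$. So the eigenvalues of $A$ converge to those of $A'\oplus A''$. By induction, $y$ is a limit of sequences of eigenvalues of $A$.

It remains to identify $y$. As a limit of eigenvalues, it majorizes the slopes of $V$. On the other hand, its polygon joins points of the form $(\dim U,s_U)$, so it lies on or below $\varphi_V$. Therefore $y$ is the sequence of slopes. ∎

### 3.2 Proof of Theorem 1.2

**Lemma 3.3.** *For positive weights and any inner product on $V$,*
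$$\operatorname{tr}\Lambda^kA=\sum_{L\in\mathcal L_k}d_L .$$

*Proof.* Put $w_H=\sqrt{a_H}\,f_H/|f_H|$, so that $A=\sum_Hw_Hw_H^*$. The Cauchy-Binet formula gives
$$\operatorname{tr}\Lambda^kA=\sum_{I\subset\mathcal H,\ |I|=k}\Big|\bigwedge_{H\in I}w_H\Big|^2,\qquad d_L=\sum_{I\subset\mathcal H_L,\ |I|=k}\Big|\bigwedge_{H\in I}w_H\Big|^2 .$$
Dependent sets $I$ contribute zero. An independent set $I$ lies in $\mathcal H_L$ for exactly one $L\in\mathcal L_k$, namely $L=\bigcap_{H\in I}H$. ∎

*Proof of Theorem 1.2.* Each value $\varphi_L(j)$ is the maximum of finitely many linear functions of $\mathbf a$. So all terms in (1.2) are continuous, and we may assume that the weights are positive. By Lemma 2.2, Proposition 2.4 and Lemma 3.3, every inner product satisfies
$$P_k(\mathbf a)\ge\sum_{L\in\mathcal L_k}c_L\ge\sum_{L\in\mathcal L_k}d_L=\operatorname{tr}\Lambda^kA. \tag{3.1}$$
Along the sequence of Proposition 3.2, the last term converges to $e_k(\lambda_1,\dots,\lambda_{n+1})$. ∎

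## 4 The equality case

We first show that the split condition passes from one codimension to all others. In this section the weights are positive.

**Lemma 4.1.** *Fix an inner product on $V$.*

1. *If every member of $\mathcal L_2$ is split, then every intersection is split, including $\emptyset$.*
2. *Suppose that $A$ is scalar and $3\le k\le n$. If every member of $\mathcal L_k$ is split, then so is every member of $\mathcal L_{k-1}$.*

*Proof.* (1) Let $\operatorname{codim}L\ge2$ and $H\in\mathcal H_L$. Let $M_1,\dots,M_t$ be the members of $\mathcal L_2$ with $L\subset M_i\subset H$. The sets $\mathcal H_{M_i}\setminus\{H\}$ partition $\mathcal H_L\setminus\{H\}$. Therefore
$$A_L=\sum_{i=1}^tA_{M_i}-(t-1)a_H\pi_H .$$
The vector $f_H$ is an eigenvector of every term on the right, hence of $A_L$.

(2) Let $M\in\mathcal L_{k-1}$, and let $N_1,\dots,N_t$ be the members of $\mathcal L_k$ contained in $M$. The sets $\mathcal H_{N_i}\setminus\mathcal H_M$ partition $\mathcal H\setminus\mathcal H_M$, so
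$$(t-1)A_M=\sum_{i=1}^tA_{N_i}-A .$$
We have $t\ge2$. Otherwise all hyperplanes would contain a common subspace of codimension $k\le n$, whereas $\mathcal H$ is essential. For $H\in\mathcal H_M$, the vector $f_H$ is an eigenvector of every term on the right, hence of $A_M$. ∎

*Proof of Theorem 1.3.* Put $\lambda=s/(n+1)$. The implication (1) ⇒ (2) follows from (1.2).

(2) ⇒ (3). By Lemma 3.1, choose an inner product with $A=\lambda\operatorname{Id}$. Then
$$\sum_{L\in\mathcal L_k}d_L=\binom{n+1}k\lambda^k=\sum_{L\in\mathcal L_k}c_L .$$
By Proposition 2.4, every $L\in\mathcal L_k$ has $d_L=c_L$ and is split. Repeated use of Lemma 4.1 (2) shows that every member of $\mathcal L_2$ is split. This is the Dunkl condition.

(3) ⇒ (1). Take an inner product satisfying the Dunkl condition. By Lemma 4.1 (1), every intersection is split. Proposition 2.4 (3), applied to $\emptyset$, gives $\det A=c_\emptyset=\lambda^{n+1}$. Since $A$ is positive definite with trace $(n+1)\lambda$, it equals $\lambda\operatorname{Id}$. The same proposition gives $d_L=p_L$ for all $L\in\mathcal L_k$. Lemma 3.3 now yields $P_k(\mathbf a)=\binom{n+1}k\lambda^k$.

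Finally, (4) is statement (1) for $k=2$, and (3) does not depend on $k$. ∎

## 5 Examples

In Section 5.1, we show that (1.1) is sharp for all $n$ and $k$. In Section 5.2, we regard it as a condition on matroids.

### 5.1 Arrangements that attain equality

**Example 5.1.** Consider the braid arrangement $\{x_i=x_j\}$, for $1\le i<j\le n+2$, with all weights equal to $2$. It is Dunkl for the standard inner product.

Intersections of codimension $k$ correspond to partitions of $\{1,\dots,n+2\}$ into $n+2-k$ blocks. A block $B$ with $|B|\geq2$ gives an irreducible component of codimension $|B|-1$ and total weight $|B|(|B|-1)$. In particular, the weights are stable and $s/(n+1)=n+2$. Equality in (1.1) reads
$$\sum_{\text{partitions}}\ \prod_B|B|^{|B|-1}=\binom{n+1}k(n+2)^k .$$
This is the classical count of rooted forests with $n+2$ labelled vertices and $k$ edges.

**Example 5.2.** Let $\mathcal H$ be the arrangement of an irreducible complex reflection group, with $N$ hyperplanes. By [dBP24, Section 7.3], the vector $\mathbf 1$ is stable and $Q(\mathbf 1)=0$. Theorem 1.3 gives, for all $2\le k\le n$,
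$$\sum_{L\in\mathcal L_k}\ \prod_i\Big(\frac{|\mathcal H_{L_i}|}{\operatorname{codim}L_i}\Big)^{\operatorname{codim}L_i}=\binom{n+1}k\Big(\frac N{n+1}\Big)^k .$$

### 5.2 Matroids

The polynomial $P_k$ makes sense for any simple matroid of rank $n+1$: replace intersections by flats, and irreducible components by connected components. Theorem 1.1 then gives necessary conditions for representability over $\mathbb C$. The next example shows that the condition for $k=3$ does not follow from the condition $Q\le0$ for the same matroid.

**Example 5.3.** Take the rank 4 matroid of the 26 points of an elliptic quadric in $\mathrm{PG}(3,5)$. No three points are collinear, so $P_2=\frac12(s^2-\sum a_i^2)$. Semistable weights satisfy $a_i\le s/4$, and hence
$$P_2\ge\frac{3s^2}8=\binom42\Big(\frac s4\Big)^2 .$$
Thus $Q\le0$ on the whole semistable cone.

There are 130 flats of rank 3. Each is a conic with 6 points, and is connected. The vector $\mathbf 1$ is stable, but
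$$P_3(\mathbf 1)=130\cdot2^3=1040<1098.5=\binom43\Big(\frac{26}4\Big)^3 .$$
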